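\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Pos}{\mathcal P}
\newcommand{\x}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\title{Lorentzian polynomials from flows, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'esz\'aros and Setiabrata showed that two projections of the integer point transform of a flow polytope have Lorentzian normalizations. Their proof rests on the Alexandrov--Fenchel inequalities, and a later, shorter route rests on the product theorem of Br\"and\'en and Huh. We prove the theorem directly from the definition of a Lorentzian polynomial. Adding an edge to the graph gives a two-term recurrence for the relevant Hessians, and a one-line estimate shows that this recurrence preserves the property of having at most one positive eigenvalue.
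\end{abstract}

\maketitle

\section{Introduction}

Many log-concavity theorems in combinatorics are now proved by showing that a generating polynomial is \emph{Lorentzian} in the sense of Br\"and\'en and Huh \cite{BH20} (see Section~\ref{sec:lor}). The definition is elementary: it asks for an exchange property of the support, and for certain matrices of coefficients to have at most one positive eigenvalue. The second condition is often verified by appeal to a substantial theorem. The aim of this paper is to verify it by hand for the polynomials that M\'esz\'aros and Setiabrata \cite{MS21} attach to flow polytopes.

\medskip

Let $G$ be a loopless graph on $[n+1]$, with multiple edges allowed and every edge directed toward its larger endpoint. Let $M_G$ be the matrix with a column $e_i-e_j$ for each edge $(i,j)$. The \textbf{flow polytope} with netflow $\ba\in\ZZ^{n+1}$ is
\[
\F_G(\ba)=\{f\in\RR_{\ge0}^{E(G)}\colon M_Gf=\ba\},
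\]
and its number of integer points is the \textbf{Kostant partition function} $K_G(\ba)$.

Write $S_G$ for the set of edges entering $n+1$, and $T_G$ for the set of their tails. For a flow $f$, let $\varphi(f)\in\RR^{S_G}$ be the restriction of $f$ to $S_G$, and let $\psi(f)\in\RR^{T_G}$ list, for each $i\in T_G$, the total flow on the edges from $i$ to $n+1$. The two \textbf{projected integer point transforms} are
\[
\sigma^\varphi_{G(\ba)}(\x)=\sum_{f\in\F_G(\ba)\cap\ZZ^{E(G)}}\x^{\varphi(f)}
\qquad\text{and}\qquad
\sigma^\psi_{G(\ba)}(\x)=\sum_{f\in\F_G(\ba)\cap\ZZ^{E(G)}}\x^{\psi(f)}.
\]
The \textbf{normalization} $N$ is the linear map sending $\x^\beta$ to $\x^\beta/\prod_i\beta_i!$. We give a new proof of the main result of \cite{MS21}.

\begin{mainthm}[{\cite[Theorem 5.1]{MS21}}]
If $G$ has a unique sink and $\ba\in\ZZ_{\ge0}^n\times\ZZ_{\le0}$, then both $N(\sigma^\varphi_{G(\ba)})$ and $N(\sigma^\psi_{G(\ba)})$ are Lorentzian.
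\end{mainthm}

The original proof uses the Baldoni--Vergne formula to find the required matrices inside the volume polynomial of an auxiliary flow polytope. That polynomial is Lorentzian by the Alexandrov--Fenchel inequalities.

The shortest route we know in the literature is that of Khare, Matherne and St.~Dizier \cite[Theorem 1.6]{KMS25}, who follow Huh, Matherne, M\'esz\'aros and St.~Dizier \cite[Proposition 13]{HMMS22}; see also \cite{BLP23,LM26}. They prove Theorem~\ref{thm:surplus} below, from which Theorem~\ref{thm:main} follows by splitting the sink. They write the generating function of $K_G$ as a product over the edges and apply the \emph{product theorem} \cite[Corollary 3.8]{BH20}: if $N(p)$ and $N(p')$ are Lorentzian, then so is $N(pp')$. The difficulty then lies in the product theorem. It is derived from the symbol theorem for linear operators \cite[Theorem 3.2]{BH20} and the Lorentzian characterization of M-convex sets \cite[Theorem 3.10]{BH20}, which in turn draw on the basic theory developed in \cite[Section 2]{BH20}.

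\medskip

Our proof uses no theorem about Lorentzian polynomials and no convex geometry. We also work edge by edge, but we follow the Hessians directly. An edge $(i,j)$ replaces the coefficients by their partial sums in the direction $e_i-e_j$. Each new Hessian is therefore a sum $C=A+B$, where $A$ is an old Hessian and $B$ is the preceding new one. The $i$th column of $C$ is the $j$th column of $B$, and $C_{ii}\le B_{jj}$ because partial sums increase. These two facts suffice to pass the eigenvalue condition from $A$ and $B$ to $C$ (Lemma~\ref{lem:key}).

We are not aware of an earlier appearance of this step. Its closest relative is the sum lemma of Anari, Liu, Oveis Gharan and Vinzant \cite[Lemma 3.3]{ALOV24}, with which we compare it in Remark~\ref{rem:alov}. Induction through a family of matrices with at most one positive eigenvalue is also the theme of the combinatorial atlas of Chan and Pak \cite{CP22}.

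\bigskip

\noindent\textbf{Roadmap of the paper.} Section~\ref{sec:back} fixes the definitions. Section~\ref{sec:proj} builds both projections from a monomial, one edge at a time, and checks the condition on supports. Section~\ref{sec:main} treats the Hessians and completes the proof. Section~\ref{sec:general}, which is not needed for the proof, shows that the same step also yields the product theorem.

\section{Background}\label{sec:back}

We recall the definition of Lorentzian polynomials and the linear algebra that goes with it.

\subsection{Hyperbolic matrices}
For a real symmetric matrix $A$, put $A(u,v)=u^{\mathsf T}Av$. Call $A$ \textbf{hyperbolic} if it has at most one positive eigenvalue. By the spectral theorem, this holds if and only if $A$ is negative semidefinite on some hyperplane, and if and only if $A$ is not positive definite on any two-dimensional subspace. Principal submatrices and limits of hyperbolic matrices are hyperbolic. If $A$ is hyperbolic and $A(v,v)>0$, then
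\begin{equation}\label{eq:cs}
A(u,u)\le\frac{A(u,v)^2}{A(v,v)}\qquad\text{for all }u,
\end{equation}
since otherwise the Gram matrix of $u$ and $v$ would be positive definite.

\subsection{Lorentzian polynomials}\label{sec:lor}
Let $\NN=\ZZ_{\ge0}$ and $|\beta|=\sum_i\beta_i$. A set $J\subseteq\NN^m$ is \textbf{M-convex} if, whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, some $j$ with $\alpha_j<\beta_j$ has both $\alpha-e_i+e_j$ and $\beta+e_i-e_j$ in $J$. A homogeneous polynomial of degree $d$ with nonnegative coefficients is \textbf{Lorentzian} if its support is M-convex and each of its partial derivatives of order $d-2$ has a hyperbolic Hessian. This is the definition used in \cite{MS21}. The second condition is vacuous for $d\le1$, and the zero polynomial is Lorentzian.

Let $p=\sum_\beta c(\beta)\x^\beta$ be homogeneous of degree $d$ in $x_1,\dots,x_m$, with nonnegative coefficients. Since $\partial^\beta N(p)=c(\beta)$ when $|\beta|=d$, the Hessian of $\partial^\alpha N(p)$ for $|\alpha|=d-2$ is
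\[
H_\alpha(p)=\bigl(c(\alpha+e_k+e_l)\bigr)_{k,l\in[m]}.
\]
So $N(p)$ is Lorentzian exactly when
\begin{enumerate}
\item[(L1)] the support of $p$ is M-convex, and
\item[(L2)] $H_\alpha(p)$ is hyperbolic for every $\alpha\in\NN^m$ with $|\alpha|=d-2$.
\end{enumerate}
Both conditions survive setting a variable $x_k$ to zero. For (L2), we pass to principal submatrices. For (L1), if $\alpha_k=\beta_k=0$ then neither $i$ nor $j$ in the exchange can equal $k$.

\section{Projections of flow polytopes as surplus polynomials}\label{sec:proj}

In this section we place $\sigma^\varphi_{G(\ba)}$ and $\sigma^\psi_{G(\ba)}$ in a single family of polynomials. We then show that the members of this family satisfy (L1) and can be built one edge at a time.

\medskip

\noindent\textbf{Conventions for Sections \ref{sec:proj} and \ref{sec:main}.} The symbol $\Gamma$ denotes a loopless multigraph on $[m]$ with every edge directed toward its larger endpoint; it may have several sinks. We fix $\bb\in\NN^m$ and put $d=|\bb|$.

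\begin{definition}
The \textbf{surplus} of $f\in\NN^{E(\Gamma)}$ is the vector $\bb-M_\Gamma f$. Its entry at a vertex $v$ is $b_v$ plus the inflow at $v$ minus the outflow at $v$. The \textbf{surplus polynomial} is
\[
\tau_{\Gamma,\bb}(\x)=\sum_{\substack{f\in\NN^{E(\Gamma)}\\ \bb-M_\Gamma f\ge0}}\x^{\bb-M_\Gamma f}
=\sum_{\beta\in\NN^m}K_\Gamma(\bb-\beta)\,\x^\beta .
\]
It is homogeneous of degree $d$, because each column of $M_\Gamma$ sums to zero.
\end{definition}

The following splitting of the sink is a variant of the graph extension in \cite[Section 5]{MS21}.

\begin{lemma}\label{lem:split}
Let $G$ and $\ba$ be as in Theorem~\ref{thm:main}, with $|\ba|=0$. Up to renaming variables, each of $\sigma^\varphi_{G(\ba)}$ and $\sigma^\psi_{G(\ba)}$ is obtained from a surplus polynomial by setting $x_1=\dots=x_n=0$.
\end{lemma}

\begin{proof}
Form $\Gamma$ from $G$ by replacing the vertex $n+1$ with several new sinks, numbered after $n$. For $\varphi$, give each edge of $S_G$ its own sink. For $\psi$, let two edges of $S_G$ share a sink when they have the same tail. Put $\bb=(a_1,\dots,a_n,0,\dots,0)$ and identify $E(\Gamma)$ with $E(G)$.

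The surplus of $f\in\NN^{E(G)}$ vanishes on $[n]$ if and only if the first $n$ equations of $M_Gf=\ba$ hold. These imply the last equation, since $|\ba|=0$. The surplus at the new sinks is $\varphi(f)$ in the first case and $\psi(f)$ in the second.
\end{proof}

The support is handled by the usual augmenting path argument from the theory of network flows (cf.\ \cite{Mur03}).

\begin{lemma}\label{lem:support}
The support of $\tau_{\Gamma,\bb}$ is M-convex.
\end{lemma}

\begin{proof}
Let $\alpha=\bb-M_\Gamma f$ and $\beta=\bb-M_\Gamma g$ lie in the support, with $f,g\in\NN^{E(\Gamma)}$ and $\alpha_i>\beta_i$. Form a directed multigraph $D$ on $[m]$ by taking $|f_\varepsilon-g_\varepsilon|$ copies of each edge $\varepsilon$ of $\Gamma$, reversed if $f_\varepsilon<g_\varepsilon$. At a vertex $v$ of $D$, outdegree minus indegree equals $\beta_v-\alpha_v$. Let $U\ni i$ be the set of vertices from which $i$ can be reached in $D$. No edge of $D$ enters $U$ from outside, so $\sum_{v\in U}(\beta_v-\alpha_v)\ge0$. The term $v=i$ is negative, so some $j\in U$ has $\alpha_j<\beta_j$.

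Take a simple path from $j$ to $i$ in $D$, and let $h\in\{0,\pm1\}^{E(\Gamma)}$ be its indicator vector, with sign $-1$ on the reversed edges. Then $M_\Gamma h=e_j-e_i$. The vectors $f-h$ and $g+h$ lie coordinatewise between $f$ and $g$, so they belong to $\NN^{E(\Gamma)}$. Their surpluses are $\alpha-e_i+e_j$ and $\beta+e_i-e_j$, and both are nonnegative.
\end{proof}

\begin{definition}
For distinct $i,j\in[m]$, the \textbf{routing operator} $R_{ij}$ is the linear map on polynomials given by
\[
R_{ij}\,\x^\beta=\sum_{k=0}^{\beta_i}\x^{\beta-k(e_i-e_j)}.
\]
\end{definition}

\begin{lemma}\label{lem:factor}
List the edges of $\Gamma$ as $(i_1,j_1),\dots,(i_r,j_r)$ with $i_1\le\dots\le i_r$. Then
\[
\tau_{\Gamma,\bb}=R_{i_rj_r}\cdots R_{i_1j_1}\,\x^{\bb}.
\]
\end{lemma}

\begin{proof}
The right side is the sum of $\x^{\bb-M_\Gamma f}$ over those $f\in\NN^r$ for which all of the vectors
\[
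\bb-\sum_{t=1}^{s}f_t(e_{i_t}-e_{j_t}),\qquad s=0,1,\dots,r,
\]
are nonnegative. The edges entering a vertex $v$ are listed before the edges leaving it. Hence the $v$th coordinate starts at $b_v\ge0$, weakly increases, and then weakly decreases. So all of these vectors are nonnegative as soon as the last one is.
\end{proof}

\section{Normalized surplus polynomials are Lorentzian}\label{sec:main}

We now prove the theorem of M\'esz\'aros and Setiabrata, by way of its counterpart for surplus polynomials.

\begin{theorem}\label{thm:main}
If $G$ has a unique sink and $\ba\in\ZZ_{\ge0}^n\times\ZZ_{\le0}$, then both $N(\sigma^\varphi_{G(\ba)})$ and $N(\sigma^\psi_{G(\ba)})$ are Lorentzian.
\end{theorem}

\begin{theorem}[cf.\ {\cite[Theorem 1.6]{KMS25}}]\label{thm:surplus}
For every $\Gamma$ and $\bb$, the polynomial $N(\tau_{\Gamma,\bb})$ is Lorentzian.
\end{theorem}

Log-concavity of the Kostant partition function along root directions is a consequence.

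\begin{corollary}[cf.\ {\cite[Corollary 5.2]{MS21}}]\label{cor:kostant}
For all $\mathbf v\in\ZZ^m$ and distinct $i,j\in[m]$,
\[
K_\Gamma(\mathbf v)^2\ge K_\Gamma(\mathbf v+e_i-e_j)\,K_\Gamma(\mathbf v-e_i+e_j).
\]
\end{corollary}

Indeed, both sides vanish unless $|\mathbf v|=0$. In that case choose $\alpha\in\NN^m$ so large that $\bb=\mathbf v+\alpha+e_i+e_j$ is nonnegative. The inequality says that the principal minor of $H_\alpha(\tau_{\Gamma,\bb})$ on $\{i,j\}$ is at most zero, which holds for any hyperbolic matrix with nonnegative entries.

\medskip

The proof of the two theorems turns on the following fact about matrices.

\begin{lemma}\label{lem:key}
Let $A$ and $B$ be hyperbolic $m\times m$ matrices, and let $C=A+B$. Suppose that for some $i,j\in[m]$,
\[
Ce_i=Be_j,\qquad A_{ii}>0,\qquad 0<C_{ii}\le B_{jj}.
\]
Then $C$ is hyperbolic.
\end{lemma}

\begin{proof}
We claim that $Q(u)=C(u,u)-C(u,e_i)^2/C_{ii}$ is at most zero for all $u$. Adding a multiple of $e_i$ to $u$ does not change $Q(u)$. Since $A_{ii}>0$, we may therefore assume that $A(u,e_i)=0$. Then $A(u,u)\le0$ by \eqref{eq:cs}, and applying \eqref{eq:cs} to $B$ gives
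\[
C(u,u)\le B(u,u)\le\frac{B(u,e_j)^2}{B_{jj}}=\frac{C(u,e_i)^2}{B_{jj}}\le\frac{C(u,e_i)^2}{C_{ii}}.
\]
This proves the claim. In particular, $C$ is negative semidefinite on the hyperplane $C(u,e_i)=0$.
\end{proof}

\begin{remark}\label{rem:alov}
For hyperbolic $A$ and $B$ with nonnegative entries, the sum lemma \cite[Lemma 3.3]{ALOV24} says that $A+B$ is hyperbolic if $Av=Bw\ne0$ for some \emph{nonnegative} vectors $v$ and $w$. Our hypothesis reads $Ae_i=B(e_j-e_i)$, and $e_j-e_i$ has a negative entry. The inequality $C_{ii}\le B_{jj}$ makes up for this.
\end{remark}

Let $\Pos^d_m$ be the set of homogeneous polynomials of degree $d$ in $x_1,\dots,x_m$ that satisfy (L2) and in which every monomial of degree $d$ has a strictly positive coefficient.

\begin{proposition}\label{prop:route}
If $p\in\Pos^d_m$ and $i\ne j$, then $R_{ij}p\in\Pos^d_m$.
\end{proposition}

\begin{proof}
Let $c$ and $c'$ be the coefficient functions of $p$ and $R_{ij}p$, extended by zero outside $\NN^m$, and put $\delta=e_i-e_j$. For $\beta\in\NN^m$ we have $c'(\beta)=\sum_{k=0}^{\beta_j}c(\beta+k\delta)$, so
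\begin{equation}\label{eq:rec}
c'(\beta)=c(\beta)+c'(\beta+\delta).
\end{equation}
In particular $c'(\beta)>0$ when $|\beta|=d$.

Let $\alpha\in\NN^m$ with $|\alpha|=d-2$. We show by induction on $\alpha_j$ that $C=H_\alpha(R_{ij}p)$ is hyperbolic. By \eqref{eq:rec}, we have $C=A+B$, where
\[
A=H_\alpha(p)\qquad\text{and}\qquad B=\bigl(c'(\alpha+\delta+e_k+e_l)\bigr)_{k,l\in[m]}.
\]
The matrix $A$ is hyperbolic by assumption. If $\alpha_j\ge1$, then $B=H_{\alpha+\delta}(R_{ij}p)$ is hyperbolic by induction. If $\alpha_j=0$, then $B_{kl}=0$ unless $j\in\{k,l\}$. So $B(u,u)=0$ on the hyperplane $u_j=0$, and again $B$ is hyperbolic.

For every $k$ we have $B_{kj}=c'(\alpha+e_i+e_k)=C_{ki}$, which says that $Be_j=Ce_i$. The entries $A_{ii}$ and $C_{ii}$ are positive, and \eqref{eq:rec} gives
\[
B_{jj}=c'(\alpha+e_i+e_j)\ge c'(\alpha+2e_i)=C_{ii}.
\]
By Lemma~\ref{lem:key}, the matrix $C$ is hyperbolic.
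\end{proof}

\begin{example}
For $p=x_1^3+x_1^2x_2+x_1x_2^2+x_2^3$ we have $R_{12}p=x_1^3+2x_1^2x_2+3x_1x_2^2+4x_2^3$. The decompositions $C=A+B$ for $\alpha=(1,0)$ and $\alpha=(0,1)$ are
\[
\begin{bmatrix}1&2\\2&3\end{bmatrix}=\begin{bmatrix}1&1\\1&1\end{bmatrix}+\begin{bmatrix}0&1\\1&2\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}2&3\\3&4\end{bmatrix}=\begin{bmatrix}1&1\\1&1\end{bmatrix}+\begin{bmatrix}1&2\\2&3\end{bmatrix}.
\]
The matrix $C$ of the first step is the matrix $B$ of the second. In both steps, the first column of $C$ is the second column of $B$.
\end{example}

It remains to approximate the starting monomial by polynomials with positive coefficients. The weights below are a special case of those in \cite[Theorem 3.14]{BH20}; here a direct computation suffices.

\begin{lemma}\label{lem:start}
For $0<q<1$, the polynomial $p_q=\sum_{|\beta|=d}q^{\|\beta-\bb\|^2}\x^\beta$ lies in $\Pos^d_m$, where $\|\cdot\|$ is the Euclidean norm. Moreover, $p_q\to\x^{\bb}$ as $q\to0$.
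\end{lemma}

\begin{proof}
Only (L2) needs proof. Fix $\alpha$ and put $\gamma=\alpha-\bb$. The quantity $\|\gamma+e_k+e_l\|^2$ equals $\|\gamma\|^2+2+2\gamma_k+2\gamma_l$ if $k\ne l$, and exceeds this expression by $2$ if $k=l$. Writing $w_k=q^{2\gamma_k}u_k$, we get
\[
H_\alpha(p_q)(u,u)=q^{\|\gamma\|^2+2}\Bigl(\bigl(\textstyle\sum_kw_k\bigr)^2-(1-q^2)\sum_kw_k^2\Bigr).
\]
This is at most zero on the hyperplane $\sum_kw_k=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:surplus}]
By Lemma~\ref{lem:start} and Proposition~\ref{prop:route}, the polynomial $R_{i_rj_r}\cdots R_{i_1j_1}p_q$ satisfies (L2) for all $0<q<1$. As $q\to0$ it tends to $\tau_{\Gamma,\bb}$, by Lemma~\ref{lem:factor}. Limits of hyperbolic matrices are hyperbolic, so $\tau_{\Gamma,\bb}$ satisfies (L2). It satisfies (L1) by Lemma~\ref{lem:support}. This proves Theorem~\ref{thm:surplus}.

If $|\ba|\ne0$, then $\F_G(\ba)$ is empty and both polynomials in Theorem~\ref{thm:main} are zero. If $|\ba|=0$, then Theorem~\ref{thm:main} follows from Theorem~\ref{thm:surplus} and Lemma~\ref{lem:split}, since (L1) and (L2) survive setting variables to zero.
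\end{proof}

\section{On routing operators in general}\label{sec:general}

Proposition~\ref{prop:route} makes no reference to flows, and it can be used to recover the product theorem on which the argument of \cite{HMMS22,KMS25} depends. For this purpose only, we quote one result \cite[Theorem 2.25]{BH20}: the Lorentzian polynomials of degree $d$ in $m$ variables form the closure of the set of those having all coefficients positive and all Hessians of derivatives of order $d-2$ of signature $(+,-,\dots,-)$. It follows that $N(p)$ is Lorentzian if and only if $p$ lies in the closure of $\Pos^d_m$.

\begin{proposition}[cf.\ {\cite[Lemma 4.8]{BLP23}, \cite[Corollary 3.8]{BH20}}]
The class of polynomials with Lorentzian normalization is closed under the operators $R_{ij}$, under substituting $x_j$ for $x_i$, and under products.
\end{proposition}

\begin{proof}
The first claim follows from Proposition~\ref{prop:route} by continuity. For the second, note that applying $R_{ij}$ and then setting $x_i=0$ is the same as substituting $x_j$ for $x_i$.

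For the third, let $p$ and $p'$ belong to the class, with degrees $d$ and $d'$, and consider $p(\x)p'(\mathbf y)$ in disjoint sets of variables. Its support is a product of M-convex sets, hence M-convex. Its matrix $H_{(\alpha,\alpha')}$ is zero unless $|\alpha|\in\{d-2,d-1,d\}$. If $|\alpha|=d-2$ or $|\alpha|=d$, it is a nonnegative multiple of $H_\alpha(p)$ or of $H_{\alpha'}(p')$, padded with zeros. If $|\alpha|=d-1$, its quadratic form is a product of two linear forms, and so vanishes on a hyperplane. Thus $p(\x)p'(\mathbf y)$ belongs to the class. Now substitute $x_k$ for $y_k$, one variable at a time.
\end{proof}

We end with a question. The proof of Lemma~\ref{lem:key} consists of three inequalities whose equality cases are explicit, but the limit $q\to0$ discards this information. \emph{Can the induction be refined so as to describe when equality holds in Corollary~\ref{cor:kostant}?}

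\end{document}
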